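\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremwn}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\mathcal{O}p}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Form}{\mathrm{Form}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Spaces of maps with prescribed singularities\\ in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.\,Ryabichev determined when a map between manifolds of equal dimension is homotopic to a map with prescribed generic singularities. We allow different dimensions, replace genericity by a mild topological condition, and find the weak homotopy type of the whole space of maps with prescribed singularities. The parametric $h$-principle needs no further hypothesis when the source has smaller dimension than the target. Otherwise, for targets of dimension at least two, it holds in the presence of cusps of all indices, and folds of all indices suffice for existence. We show that no index can be omitted from either hypothesis.
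\end{abstract}

\section{Introduction}

Throughout the paper $M$ and $N$ are smooth manifolds without boundary, of dimensions $m$ and $n$. Maps are $C^\infty$ unless they are called continuous. A point is \emph{singular} for a map if the rank there is less than $\min(m,n)$.

\subsection{Prescribed singularities}

As in \cite{R}, singularities are prescribed by a closed set $S\subset M$ and a \emph{collection} $\phi=\{\phi_i:U_i\to\R^n\}$. The open sets $U_i$ cover $S$, and the singular set of $\phi_i$ is $S\cap U_i$. At each point of $S\cap U_i\cap U_j$ the germs of $\phi_i$ and $\phi_j$ are \emph{$L$-equivalent}, that is, they differ by a germ of diffeomorphism of the target.

A \emph{solution} is a map $f:M\to N$ with singular set $S$ which near each point of $S\cap U_i$ has the form $\beta\circ\phi_i$, with $\beta$ a local diffeomorphism. In a family of solutions $f_p$ we require $f_p$, and locally $\beta_p$, to depend smoothly on $p$. Paths and homotopy groups of the space $\Sol$ of solutions are defined by means of such families.

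\begin{question}
When is $\Sol$ nonempty, and what is its homotopy type?
\end{question}

We call $\phi$ \emph{light} if all fibers of the restrictions $\phi_i|_{S\cap U_i}$ are totally disconnected. Thom--Boardman maps, and in particular generic maps, have this property, since their singular sets are finite unions of submanifolds on which they are immersions. So do all germs of finite singularity type, since then $x$ is isolated in $S\cap\phi_i^{-1}(\phi_i(x))$. Lightness involves no transversality, and $S$ need not admit a stratification.

\subsection{Twisted tangent bundle}\label{s:ttb}

For $x\notin S$ put $T^\phi_x=T_xM$. For $x\in S\cap U_i$ put
$$
T^\phi_x=\bigcap_w\ker dw(\phi_i(x))\subset\R^n,
$$
where $w$ runs over the germs of functions such that $w\circ\phi_i=0$ near $x$. The differentials of the $L$-equivalences identify these spaces canonically for different $i$.

A \emph{formal solution} consists of a continuous map $f:M\to N$ and linear maps $F_x:T^\phi_x\to T_{f(x)}N$ of maximal rank. They must be continuous on $M\setminus S$, and near each point of $S\cap U_i$ they must have a \emph{lift}. This is a continuous field of linear maps $\hat F_x:\R^n\to T_{f(x)}N$ such that
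$$
F_x=\hat F_x|_{T^\phi_x}\ \text{ for }x\in S,\qquad
F_x=\hat F_x\circ d\phi_i(x)\ \text{ for }x\notin S.
$$
In families all these data are continuous in the parameter as well. Denote the space of formal solutions by $\Form$. A solution $f$ defines a formal solution $Df$, equal to $df$ off $S$ and having the lifts $d\beta$. We obtain a map
$$
D:\Sol\to\Form .
$$

If $m\ge n$ and $\phi$ is light, then $T^\phi_x=\R^n$ for $x\in S$ (see \S\ref{s:basic}). So for $m=n$ the spaces $T^\phi_x$ form a vector bundle $T^\phi M$. It is the twisted tangent bundle of \cite{R}, and $\Form$ is the space of fiberwise isomorphisms $T^\phi M\to TN$.

\subsection{The $h$-principle}

Our starting point is the following extension of Y.\,Eliashberg's theorem on folds \cite{E70}.

\begin{theoremwn}[{\cite[Th.~1]{R}}]
Let $m=n\ge2$, let $M$ be connected, $S\ne\varnothing$, and let the maps $\phi_i$ be generic. Then the homotopy class of a continuous map $f$ contains a solution if and only if $T^\phi M\simeq f^*TN$.
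\end{theoremwn}

For $m\ge n$ we put $d=m-n$, use coordinates $(y,z,v)\in\R^{n-1}\times\R\times\R^d$, and write $Q_j(v)=-v_1^2-\dots-v_j^2+v_{j+1}^2+\dots+v_d^2$. A point of $S$ is a \emph{fold of index $\lambda$}, respectively a \emph{cusp of index $j$}, if in suitable coordinates the prescribed germ is
$$
\big(y,\ z^2+Q_\lambda(v)\big),\ \ 0\le\lambda\le\tfrac{d+1}2,
\qquad\text{resp.}\qquad
\big(y,\ z^3+y_1z+Q_j(v)\big),\ \ 0\le j\le\tfrac d2 .
$$
For $m=n$ there is only one index of each kind. Let $M^\circ$ be the open set consisting of $M\setminus S$ and the folds. If $\phi$ is generic and $M$ is connected, then $M^\circ$ is connected. Our main result is as follows.

\begin{theorem}\label{th:main}
Let $\phi$ be a light collection.
\begin{itemize}
\item[(a)] If $m<n$, then $D$ is a weak homotopy equivalence.
\end{itemize}
Now let $m\ge n\ge2$ and let $M$ be closed.
\begin{itemize}
\item[(b)] If every component of $M^\circ$ contains folds of all indices, then $D$ is surjective on $\pi_0$.
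\item[(c)] If the closure of every component of $M^\circ$ contains cusps of all indices, then $D$ is a weak homotopy equivalence.
\end{itemize}
\end{theorem}

In each case a continuous map is homotopic to a solution if and only if it is covered by a formal solution. There is also a version for noncompact $M$, which contains the theorem of \cite{R} quoted above. The components of $M\setminus S$ are called \emph{chambers}. A chamber is \emph{bounded} if its closure is compact.

\begin{theorem}\label{th:open}
Let $m\ge n\ge2$, let $\phi$ be light, and let $S$ be a subcomplex of a topological triangulation of $M$. If the closure of every bounded chamber contains folds of all indices, then $D$ is surjective on $\pi_0$. If each such closure contains cusps of all indices, then $D$ is a weak homotopy equivalence.
\end{theorem}

One might hope that $D$ is always a weak equivalence, or at least that fewer indices suffice. This is not so.

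\begin{theorem}\label{th:sharp}
Let $m\ge n\ge2$. There are examples of the following kinds, with $M$ closed and connected.
\begin{itemize}
\item[(1)] For any fold index $\lambda$: the collection consists of folds, all indices except $\lambda$ occur, and $D$ is not surjective on $\pi_0$.
\item[(2)] For any cusp index $j$: the collection consists of folds of all indices and cusps of all indices except $j$, and $D$ is not injective on $\pi_0$.
\item[(3)] For $m=n=2$: all hypotheses of Theorem~\ref{th:main}(c) except lightness hold, and $\Sol=\varnothing\ne\Form$.
\end{itemize}
\end{theorem}

The restriction $n\ge2$ is needed too, because for $n=1$ the Morse inequalities obstruct existence.

\subsubsection*{Earlier work}

For collections consisting only of folds, Theorem~\ref{th:main}(b) is essentially Eliashberg's theorem \cite[Th.~4.7]{E72}; see also \cite[Th.~2.2]{A}. Existence for surfaces with folds and cusps is treated in \cite{E70} and \cite{R2}.

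The closest parametric result is due to Eliashberg and Mishachev \cite{EM12}. It concerns $m=n$ and folds only. They split $\Sol$ into \emph{taut} and \emph{soft} components and describe the taut ones. They prove the parametric $h$-principle for the soft ones if $n\ge3$ or $N$ is open. They also remark that for $m>n$ their technique yields essentially the results of \cite{E72}. Theorem~\ref{th:main}(c) shows that cusps exclude exceptional components, for all $m\ge n\ge2$ and all targets.

Our proof has two parts. Near $S$ we adapt the method of removal of singularities of Gromov and Eliashberg \cite{GE}. The usual induction over strata is replaced by Lemmas~\ref{l:partition} and~\ref{l:escape}. Away from $S$ we follow the scheme of \cite{EM12}: wrinkles are chopped and then absorbed by zigzags, which can be passed through folds. These ideas are theirs. Here they are carried out in any codimension, with zigzags supplied by cusps. The invariant used for Theorem~\ref{th:sharp}(2) is a homological version of their tautness.

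\subsection{Application to generic maps of manifolds of equal dimension}

In the setting of \cite{R} we get a classification in addition to existence.

\begin{corollary}\label{cor}
Let $m=n\ge2$, let $M$ be closed and connected, and let $\phi$ be generic in the sense of \cite{R}. If some point of $S$ is not a fold, then $\Sol$ is weakly equivalent to the space of fiberwise isomorphisms $T^\phi M\to TN$. In particular, for $N=\R^n$ it is either empty or weakly equivalent to $\mathrm{Map}(M,O(n))$.
\end{corollary}

For example, two generic maps $S^2\to\R^2$ with the same prescribed singularities, including a cusp, are homotopic through such maps, up to a reflection of the plane. For a single circle of folds this is false \cite[\S1.2]{EM12}.

\subsection*{Structure of the paper}

In \S\ref{s:prelim} we state the known $h$-principles that we use. In \S\ref{s:local} we solve the problem near $S$. In \S\ref{s:global} we extend the solution to $M$ and prove Theorems~\ref{th:main} and~\ref{th:open} and Corollary~\ref{cor}. Theorem~\ref{th:sharp} is proved in \S\ref{s:sharp}.

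\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

We write $\Op(A)$ for an unspecified small neighborhood of $A$. The parameter space $P$ is a closed ball of dimension $k\ge0$. Formal solutions $F_p$, $p\in P$, covering maps $f_p$, are \emph{holonomic} on an open subset of $P\times M$ if there $f_p$ is a family of solutions and $F_p=Df_p$.

From now on a \emph{family} is a family of formal solutions which is holonomic near $\partial P\times M$. Homotopies of families are also required to be holonomic there. To prove that $D$ is a weak equivalence, we must show that every family is homotopic to a holonomic one. The case $k=0$ is surjectivity on $\pi_0$.

\subsection{The $h$-principle for immersions and submersions}

For the following classical theorem see \cite{H}, \cite{Ph}, \cite{Gr} and \cite[Ch.~7--8]{EM02}.

\begin{theorem}[Hirsch, Phillips, Gromov]\label{th:gromov}
Let $V$ be an $m$-manifold and $A\subset V$ a closed set. Let $F_p:TV\to TN$ be bundle maps of maximal rank, holonomic near $(\partial P\times V)\cup(P\times A)$. By a homotopy fixed near this set they can be made holonomic
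\begin{itemize}
\item[(i)] everywhere, if $m<n$;
\item[(ii)] near the $(m-1)$-skeleton of a given smooth triangulation of $V$;
\item[(iii)] everywhere, if $A$ is a codimension $0$ submanifold with boundary and no component of $V\setminus A$ has compact closure.
\end{itemize}
\end{theorem}

\subsection{The wrinkling theorem}

Let $m\ge n$. Suppose we have coordinates $(y,z,v)$ on a part of $M$ and a local diffeomorphism $\beta$ from an open subset of $\R^n$ to $N$. Two functions $G,a$ of $(y,z,v)$ define a map and a bundle map
\begin{equation}\label{eq:pair}
f=\beta\circ(y,G),\qquad F=d\beta\circ\big(dy,\ dG+(a-\partial_zG)\,dz\big).
\end{equation}
We will always have $\partial_vG\ne0$ for $v\ne0$. Then $F$ has rank $n$ wherever $v\ne0$ or $a\ne0$. Also, $F=df$ wherever $a=\partial_zG$.

\begin{definition}
A \emph{hole of index $j$} of a family consists of a closed $k$-ball $\Delta\subset\Int P$ and embeddings, smooth in $p\in\Delta$, of a box $W=\{|y|\le1,\ |z|\le1,\ |v|\le\varrho\}$ into $M\setminus S$. Near the box, $F_p$ must have the form \eqref{eq:pair}, with $\beta,G,a$ depending on $p$, where
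$$
G=g_p(y,z)+Q_j(v),\qquad a>0\ \text{ for }v=0,\qquad a=\partial_zG\ \text{ near }\partial(\Delta\times W).
$$
\end{definition}

\begin{theorem}[Eliashberg, Mishachev]\label{th:wrinkling}
Let $O\subset M\setminus S$ be open, and let a family be holonomic on $O$ outside a compact subset. After a homotopy with compact support in $\Int P\times O$, it is holonomic on $P\times O$ outside finitely many disjoint holes, of indices $j\le d/2$.
\end{theorem}

This is the fibered wrinkling theorem of \cite{EM97}; see also \cite[4.4.2]{EM09}. In its original form it gives \eqref{eq:pair} with $G=z^3+3(|p|^2+|y|^2-1)z+Q_j(v)$ near the ball $\{|p|^2+|y|^2+z^2\le1,\ v=0\}$. Here $a>0$ for $v=0$, and $a=\partial_zG$ off an arbitrarily small neighborhood of the ball. To get a product box, rescale $z$ by a function of $(p,y)$ and $y$ by a function of $p$. This adds a combination of the $dy_i$ to the last component of $F$. That term does not affect the rank and is removed by a linear homotopy.

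\section{Local solutions near the singular set}\label{s:local}

In this section $m$ and $n$ are arbitrary and $\phi$ is light.

\subsection{Basic functions}\label{s:basic}

The set $S$ is nowhere dense. Otherwise some $\phi_i$ would have constant rank less than $m$ on an open subset of $S$, and its fibers would contain arcs. Hence for $m\ge n$ a function $w$ as in \S\ref{s:ttb} vanishes on open sets accumulating at $\phi_i(x)$, and $T^\phi_x=\R^n$.

Put $\Phi_i(p,x)=(p,\phi_i(x))$. A smooth function $u$ on an open subset of $P\times M$ is \emph{basic} if near each point of $P\times S$ it has the form $\hat u\circ\Phi_i$. A \emph{form} is a field of linear functions on the spaces $T^\phi_x$, depending on $p$ and continuous in the sense of \S\ref{s:ttb}. A form is \emph{basic} if it is smooth off $S$ and has local lifts with basic coefficients. For instance, a basic function $u$ has a differential $Du$, which is a basic form. In a chart of $N$ a formal solution is an $n$-tuple of forms.

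\begin{lemma}\label{l:open}
Suppose an $n$-tuple of forms $F$ is injective at $(p,x)\in P\times S$. Then near $(p,x)$ it has an invertible lift, with basic coefficients if $F$ is basic. In particular, $F$ has maximal rank near $(p,x)$. If $F=Df$ with $f$ basic, then $f$ is a family of solutions near $(p,x)$.
\end{lemma}

\begin{proof}
The annihilator of $T^\phi_x$ consists of the differentials of functions $w$ with $w\circ\phi_i=0$ near $x$. Adding $(dw)\circ\phi_i$ to a row of $\hat F$, or $w$ to a component of $\hat f$, does not change $F$ or $f$ near $(p,x)$. In this way the lift at $(p,x)$ can be made equal to any extension of $F|_{T^\phi_x}$. Choose an invertible one.
\end{proof}

\begin{lemma}\label{l:partition}
For every open cover of a compact set $K\subset P\times S$ there are finitely many basic functions $\rho_a\ge0$, with compact supports subordinate to the cover, such that $\sum\rho_a\le1$, with equality near $K$.
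\end{lemma}

\begin{proof}
Let $x\in S\cap U_i$. The set $S\cap\phi_i^{-1}(\phi_i(x))$ is locally compact and totally disconnected. So $x$ has arbitrarily small compact neighborhoods $U\subset M$ whose frontier $\partial U$ misses this set. Take a function $\hat b\ge0$ on $\R^n$ which is positive at $\phi_i(x)$ and vanishes near the compact set $\phi_i(S\cap\partial U)$. Then $S\cap U\cap\supp(\hat b\circ\phi_i)$ is a compact subset of $\Int U$. Multiply $\hat b\circ\phi_i$ by a cutoff function supported in $\Int U$ and equal to $1$ near this subset. The product is basic and positive at $x$.

Multiplying by bump functions of $p$, we get basic functions $b_a\ge0$ subordinate to the cover with $b=\sum b_a>1$ on $K$. Put $\rho_a=b_a\psi(b)$, where $\psi\ge0$ is smooth and $t\psi(t)\le1$, with equality for $t\ge1$.
\end{proof}

\subsection{Leaving the set of singular values}

In the next lemma forms, differentials and vector fields are taken along the fibers $\{p\}\times\R^n$.

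\begin{lemma}\label{l:escape}
Let $C\subset\R^k\times\phi_i(S\cap U_i)$ be compact, let $\hat\alpha_1,\dots,\hat\alpha_n$ be a smooth coframe near $C$, and let $\eps>0$. There are arbitrarily $C^1$-small compactly supported functions $w_1,\dots,w_{n-1}$ and a function $u$ on $\R^k\times\R^n$ such that the vector field $X$ defined by
$$
(\hat\alpha_\nu+dw_\nu)(X)=0\quad(\nu<n),\qquad\hat\alpha_n(X)=1
$$
satisfies $Xu>1/2$ on $C$, while $|u|\le\eps$.
\end{lemma}

\begin{proof}
Let $\Psi^t_w$ be the flow of $X=X_w$. We may assume that $\eps$ is so small that the orbit segments of $X_0$ of duration $\eps$ starting in $C$ are defined and embedded. We first choose $w$ so that no orbit segment of duration $\eps$ lies in $C$.

Put $r=k+n+1$. For $0<t_1<\dots<t_r<\eps$ consider
$$
E(q,w,t)=\big(\Psi^{t_1}_w(q),\dots,\Psi^{t_r}_w(q)\big)\in(\R^n)^r .
$$
Fix $q\in C$, and let $\gamma_s$ be any small deformation of its orbit segment, with the same initial point. Then $\gamma_s$ is tangent to $X_{w(s)}$ for suitable $w(s)$, smooth in $s$, with $w(0)=0$. Indeed, define $w_\nu(s)$ on the embedded arc $\gamma_s$ as a primitive of $-\gamma_s^*\hat\alpha_\nu$, and extend it. Hence the derivative of $E$ in $(w,t)$ is onto at $w=0$. Fix $t^0$. By compactness, the derivative remains onto when $w$ is restricted to a suitable finite-dimensional space, for all $q$ near $C$ and all $(w,t)$ near $(0,t^0)$.

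By the parametric transversality theorem, for almost all such $(w,t)$ zero is a regular value of the map
$$
(q,x_1,\dots,x_r)\longmapsto E(q,w,t)-\big(\phi_i(x_1),\dots,\phi_i(x_r)\big).
$$
If $x_1,\dots,x_r\in S$, its rank is at most $k+n+r(n-1)<rn$. So it has no zeros of this kind, and every orbit starting in $C$ leaves $C$ within time $\eps$.

Now take a smooth function $b\ge0$ with zero set $C$. After multiplying it by a constant we have $\int_0^\eps b(\Psi_w^tq)\,dt>\ln2$ for $q\in C$. Near $C$ put
$$
u(q)=-\int_0^\eps\exp\Big(-\int_0^tb(\Psi_w^sq)\,ds\Big)dt .
$$
Then $|u|\le\eps$ and $Xu=bu+1-\exp\big(-\int_0^\eps b(\Psi_w^tq)\,dt\big)$, which exceeds $1/2$ on $C$. Extend $u$ using a cutoff function.
\end{proof}

\subsection{The $h$-principle near $S$}

\begin{proposition}\label{pr:local}
Let a family $F$ be holonomic near a closed set $A\supset\partial P\times M$. By a homotopy fixed near $A$ it can be made holonomic near $A\cup(P\times S)$.
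\end{proposition}

\begin{proof}
Write $P\times S$ as a locally finite union of compact sets $K$, each lying in some $P\times U_i$ and mapped by $f$ into a chart of $N$. We treat these sets in turn, adding each to $A$ afterwards. The base map will move arbitrarily little, so the charts remain usable. It is enough to construct the homotopy on $\Op(K)$ and then cut off its parameter.

In the chart, $f=(f_1,\dots,f_n)$ and $F=(\alpha_1,\dots,\alpha_n)$. By Lemma~\ref{l:open} we only have to keep $F$ injective at the points of $K$. The same lemma and compactness give $|F\xi|\ge c|\xi|$ over $K$ for some $c>0$, so small changes of $F$ are allowed. Denote by $A'$ an open neighborhood of $A$ on which $F$ is holonomic. It may shrink from step to step.

\smallskip
{\it Step 0.} Near each point of $K\setminus A'$, approximate $f$ by a constant $f^a$, and $F$ by a tuple of forms $F^a$ with constant lift. Take a partition $\rho_a$ for $K\setminus A'$ from Lemma~\ref{l:partition}, subordinate to these neighborhoods and supported off $A$. Deform $F$ linearly to $(1-\sum\rho_a)F+\sum\rho_aF^a$, and do the same with $f$. Now all $f_\nu$ and $\alpha_\nu$ are basic near $K$.

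\smallskip
{\it Step $l$, for $l=1,\dots,n$.} Suppose $\alpha_\nu=Df_\nu$ near $K$ for $\nu<l$. We will achieve this for $\nu=l$ too.

Take a new partition $\rho_a$ for $K\setminus A'$, supported off $A$, and put $K_a=K\cap\supp\rho_a$. If the supports are small, then by Lemma~\ref{l:open} the tuple $F$ is induced near $K_a$ by a coframe $\hat\alpha^a$ defined near $C_a=\Phi_i(K_a)$. Fix a basic function $\theta$ which vanishes near $A$ and equals $1$ near all $K_a$. For small functions $w_\nu$ on $P\times\R^n$ consider the perturbation
$$
f_\nu\mapsto f_\nu+\theta\cdot(w_\nu\circ\Phi_i),\qquad
\alpha_\nu\mapsto\alpha_\nu+D\big(\theta\cdot(w_\nu\circ\Phi_i)\big)\qquad(\nu\ne l).
$$
It preserves the equalities $\alpha_\nu=Df_\nu$, and it replaces $\hat\alpha^a_\nu$ by $\hat\alpha^a_\nu+dw_\nu$ for every $a$.

Given $\eps>0$, apply Lemma~\ref{l:escape} to the sets $C_a$ one after another, with $l$ in the role of the last index. Its conclusion survives sufficiently small later perturbations. We get functions $u_a$ with $|u_a|\le\eps$ and $X^au_a>1/2$ on $C_a$. Here $X^a$ is the $l$-th vector of the frame dual to the perturbed coframe $\hat\alpha^a$.

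Let $K'\subset K$ be the set where the forms $\alpha_\nu$, $\nu\ne l$, have a nonzero common kernel in $T^\phi_x$. This kernel is spanned by a vector $X$ with $\alpha_l(X)=1$, and $X=X^a$ on $K'\cap K_a$. The vectors $X$ are bounded, so $|Df_l(X)|\le c_1$ and $\sum|D\rho_a(X)|\le c_1$ on $K'$. As the perturbation is small, $c_1$ can be taken independent of $\eps$. Put
$$
u=2(c_1+1)\sum_a\rho_a\cdot(u_a\circ\Phi_i).
$$
On $K'$ we have
$$
D(f_l+u)(X)\ \ge\ Df_l(X)+(c_1+1)\sum\rho_a-2(c_1+1)c_1\eps\ \ge\ 1-2(c_1+1)c_1\eps ,
$$
because $Df_l(X)=1$ on $A'$ and $\sum\rho_a=1$ on $K\setminus A'$. For small $\eps$ this is positive. So $F$ stays injective on $K$ during the linear homotopy from $(f_l,\alpha_l)$ to $(f_l+u,\,D(f_l+u))$. Note also that $u$ is $C^0$-small.

After step $n$ we have $F=Df$ near $K$ with $f$ basic. By Lemma~\ref{l:open} the family is holonomic there.
\end{proof}

\section{Global solutions}\label{s:global}

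Until \S\ref{s:proofs} we assume that $m\ge n\ge2$ and that $\phi$ is light. We may then regard formal solutions as bundle maps $TM\to TN$.

Suppose a family is holonomic near $P\times\{x\}$, where $x\in S$. Then $f_p=\beta_p\circ\phi_i$ near $x$, with $\beta_p$ smooth on the whole of $P$. Indeed, the choices of $\beta_p$ which exist locally in $p$ have the same $1$-jet at $\phi_i(x)$. So they can be averaged by a partition of unity on $P$, in exponential coordinates at $f_p(x)$.

\subsection{Pleats}

Fix a radial function $\chi:\R^d\to[0,1]$, supported in $\{|v|<1\}$ and equal to $1$ near $\{|v|\le\frac12\}$. Fix an odd function $\sigma$ supported in $(-1,1)$ such that $z+\sigma(z)$ has exactly two critical points $z_-<z_+$, both nondegenerate. We take $\sigma$ so $C^0$-small that $|\sigma|<1$ and $|\sigma||\nabla\chi|<1$. For a given index $j\le d/2$ write $Q=Q_j$ and
$$
\Pi_\eps(z,v)=z+Q(v)+\eps^2\sigma(z/\eps^2)\chi(v/\eps),\qquad0<\eps\le1 .
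$$
Then $\partial_v\Pi_\eps\ne0$ for $v\ne0$, and $\Pi_\eps(\eps^2z,\eps v)=\eps^2\Pi_1(z,v)$. The critical points of $\Pi_1$ are $(z_-,0)$ and $(z_+,0)$, of Morse indices $j+1$ and $j$.

\begin{definition}
A \emph{pleat of index $j$} of a family is a box $\{|y|\le3,\ |z|\le2,\ |v|\le2\}$, embedded in $M$ independently of $p$, near which the family is holonomic and $f_p=\beta_p\circ(y,\Pi_1)$. Here $\beta_p$ is a local diffeomorphism defined near the image of the box.

The face $z=2$ is the \emph{top} of the pleat. The pleat \emph{faces} an open set $O\subset M\setminus S$ if $O$ misses the box and contains an outer collar of the top.
\end{definition}

Restricting $y$ to disjoint small balls and rescaling, we can split a pleat into any number of disjoint pleats.

\begin{lemma}\label{l:cusp}
Let a family be holonomic near a cusp of index $j$. It acquires a pleat of index $j$ after a holonomic homotopy with compact support in $M^\circ$, arbitrarily close to this cusp.
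\end{lemma}

\begin{proof}
For $y_1=-3\tau^2<0$ substitute $z=\tau z'$ and $v=\tau^{3/2}v'$. Then
$$
z^3+y_1z+Q(v)=\tau^3\big(z'^3-3z'+Q(v')\big).
$$
After a change of variable, $z'^3-3z'$ is a positive multiple of $z+\sigma(z)$. So, taking $\tau$ small, we find near the cusp an arbitrarily large box in which $f_p=\beta_p\circ(y,\,z+\sigma(z)+Q(v))$. Deform the coefficient $1$ of $\sigma(z)$ linearly to $\chi(v)+1-\chi(v/4)$, and cut this homotopy off in $y$. Nothing changes near $v=0$, and no singular points appear.
\end{proof}

\begin{lemma}\label{l:fold}
Let $k=0$, and let a connected open set $\Omega\subset M^\circ$ contain folds of all indices. After a homotopy with compact support in $\Omega$, any formal solution has disjoint pleats of all indices in $\Omega$.
\end{lemma}

\begin{proof}
We create the pleats one at a time, avoiding the previous ones. Let $I$ be the segment joining the points $(0,z_\pm,0)$ in the model. The model box can be squeezed into any neighborhood of $I$ by an isotopy $(y,z,v)\mapsto(\eps_ty,\psi_t(z,v))$, with $\psi_t=\Id$ near $[z_-,z_+]\times0$. This isotopy preserves the singular germs of $(y,\Pi_1)$ up to $L$-equivalence. So it suffices to find an embedding $e:\Op(I)\to\Omega$ such that $\phi\circ e$ prescribes the singularities of the model, and $e^*F$ is homotopic to some $D(\beta\circ(y,\Pi_1))$. The resulting homotopy near the box is then cut off.

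Choose two distinct folds of the required indices, and define $e$ near the ends of $I$ by the normal forms. Continue $e$ along $I$ as an arc with interior in $\Omega\setminus S$. For $d>0$ this is possible because folds have codimension at least $2$. For $d=0$ take both points in one fold chart and the arc on one side of $S$. We may assume that the base map sends the arc into a chart of $N$.

At either end we may compose $e$ with the reflection in $y_1$ or in $v_1$. If $d=0$, use the former to make the orientations at the two ends agree, so that $e$ extends to $\Op(I)$. Then $e^*F$ is an isomorphism of trivial bundles over a ball, and it is homotopic to some $d\beta$.

Let $d>0$. Use the reflections in $y_1$ to give the lifts of $e^*F$ positive determinant at both ends. Then use a reflection in $v_1$, which does not affect these determinants, to make $e$ extend. Deform both lifts to the identity. Now $e^*F$ differs from $d(y,\Pi_1)$ along $I$ by a loop in the space of surjections $\R^m\to\R^n$, which is homotopy equivalent to $SO(m)/SO(d)$. Since $m\ge3$, the map $\pi_1SO(m-1)\to\pi_1(SO(m)/SO(d))$ is onto. So the loop becomes contractible after a suitable twist of $e$ around $I$.
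\end{proof}

\subsection{Moving a pleat}

It is convenient to let the folds move. A \emph{deformation} is a homotopy of bundle maps $F_{p,s}$ together with a compactly supported isotopy $h_{p,s}$ of $M^\circ$, with $h_{p,0}=\Id$, such that $F_{p,s}\circ dh_{p,s}$ is a homotopy of families. At the end of a construction we pull back by $h_{p,1}$, which returns the folds to $S$.

Suppose a family has a pleat. We call the part $|y|\ge1$ of the box its \emph{rim}. On the complement of the rim define $\bar F_p$, covering $\bar f_p$, by replacing $\Pi_1$ with $z+Q(v)$ in the box. This erases the two folds over $|y|<1$. Put
$$
T_0=\{|y|<1,\ |z|<2,\ v=0\},\qquad Z=T_0\cap\{z=0\}.
$$

A \emph{track} is an $n$-dimensional submanifold $T\supset T_0$ of $M^\circ$, disjoint from the rim, together with normal coordinates $v$ on $\Op(T)$ extending those near $T_0$. These coordinates need only be defined up to the sign of $v_1$, which affects neither $Q$ nor $\chi$. Consider a compactly supported isotopy $\kappa_{p,s}$ of $T$, with $\kappa_{p,0}=\Id$, such that
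\begin{equation}\label{eq:track}
\text{near $\kappa_{p,s}(Z)$, $\bar F$ is holonomic and $\bar f_p|_T$ is a local diffeomorphism.}
\end{equation}
Then $(\bar f_p,v)$ is a local diffeomorphism near $\kappa_{p,s}(Z)$. For small $(z,v)$ let $e_{p,s}(y,z,v)$ be the point near $\kappa_{p,s}(y,0)$ with normal coordinates $v$ at which $\bar f_p$ equals $\bar f_p\kappa_{p,s}(y,z+Q(v))$. The sign of $v_1$ is fixed by continuity in $s$. For $s=0$, and for $|y|$ close to $1$, this is the original chart of the pleat. We extend it by that chart to $|y|\le3$.

\begin{lemma}\label{l:finger}
For small $\eps$ there is a deformation of $F$ whose result is the differential of $\bar f_p\kappa_{p,1}(y,\Pi_\eps(z,v))$ on the set $e_{p,1}\{|y|<1,\ |z|\le\eps^2,\ |v|\le\eps\}$, is holonomic on the rim, and equals $\bar F$ elsewhere. It is supported in the box and an arbitrarily small neighborhood of the sets $\kappa_{p,s}(Z)$.
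\end{lemma}

\begin{proof}
Take a function $\eps(y)\in[\eps,1]$ equal to $\eps$ near $|y|\le1$ and to $1$ for $|y|\ge2$. First deform $\Pi_1$ to $\Pi_{\eps(y)}$ inside the box, by changing the subscript linearly. Then for $s\in[0,1]$ use the formula of the lemma with $\kappa_{p,s}$ and $e_{p,s}$.

Each $e_{p,s}$ embeds the disk $\{z=0,\ v=0\}$ and is a local diffeomorphism along it. By compactness, for small $\eps$ the maps
$$
\iota_{p,s}(y,z,v)=e_{p,s}\big(y,\ \eps(y)^2z,\ \eps(y)v\big)
$$
are therefore embeddings of the box. Their images avoid the rest of $S$ and the set where $\bar F$ is not holonomic. The formula agrees with $\bar f_p$ wherever $\Pi_\eps=z+Q$, so the homotopy is well defined.

Together with the similar embeddings of the first stage, the $\iota_{p,s}$ form an isotopy of the box, stationary for $|y|\ge2$. The new map composed with $\iota_{p,s}$ is $(y,\eps(y)^2\Pi_1)$ followed by a local diffeomorphism. It is thus $L$-equivalent to the original map. For $h_{p,s}$ take an ambient isotopy which extends this isotopy from a neighborhood of the two folds.
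\end{proof}

For $m=n$ the set $S$ may separate $M$, so we need to pass pleats through folds. The next lemma is a version of the penetration through walls in \cite[\S2.2]{EM12}.

\begin{lemma}\label{l:wall}
Let $m=n$. Let $\gamma\subset M^\circ$ be an embedded arc which starts at the center of the top of a pleat, otherwise misses the box, is transversal to $S$, and ends off $S$. Suppose the family is holonomic near $\gamma$. After a holonomic homotopy supported near the box and $\gamma$, there is a pleat near this set whose top is joined to the end of $\gamma$ by an arc close to $\gamma$, missing $S$ and the rest of the new box.
\end{lemma}

\begin{proof}
By induction it suffices to pass the first point of $\gamma\cap S$. Near this point $f_p=\beta_p\circ(y,-z^2)$. After rescaling, this holds for $|z|\le2$, with $\beta_p$ defined for the last coordinate in $[-5,5]$. We may assume that $\gamma$ runs up the $z$-axis.

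Let the track be the union of $T_0$ and a thin neighborhood of the initial part of $\gamma$. By Lemma~\ref{l:finger}, push a piece of $Z$ onto a small disk in the plane $z=-1$, with $\kappa_1$ a translation in $z$ and a similarity in $y$ near this piece. Both $\kappa$ and $h$ can be taken independent of $p$. Over a small ball of values of $y$, and for $z$ from slightly below $-1$ up to $2$, we now have $f_p=\beta_p\circ(y,g(z))$. The function $g$ has a maximum $z_1$ and a minimum $z_2>z_1$, both with values close to $-1$, and the maximum $g(0)=0$.

Raise $g(z_1)$ to $4$ by adding a bump function which is constant near $z_1$, nondecreasing before $z_1$ and nonincreasing after it. Cut this change off in $y$. On $[z_1,2]$ the function $g$ now falls from $4$ to about $-1$, rises to $0$, and falls to $-4$. So on a subinterval $-g$ is equivalent to $\Pi_1|_{[-2,2]}$ under diffeomorphisms of the source and the target. This gives a pleat whose top meets $\gamma$ beyond the fold. The isotopy $h$ does not move the remaining part of $\gamma$.
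\end{proof}

\subsection{Filling the holes}

\begin{proposition}\label{pr:fill}
Let $O\subset M\setminus S$ be open and connected, and let a family be holonomic on $O$ outside a compact subset. Suppose disjoint pleats of all indices face $O$. Then a homotopy supported in a compact part of the union of $O$ and the boxes makes the family holonomic on this union.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{th:wrinkling}, and split the pleats so that every hole has its own pleat of the same index. It suffices to remove one hole without touching the other holes and pleats.

The base $\Delta$ of the hole is a ball. So after pulling back by an isotopy of $O$ depending on $p$, we may assume that its box $W\subset O$ is independent of $p$. Choose $r<1$ and a function $b_p(y,z)\ge0$, compactly supported in $\Int\Delta\times\{|y|<r,\ |z|<r\}$, such that $\partial_zg+b>0$. Let $\Delta'\subset\Int\Delta$ be the projection of $\supp b$. Put
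$$
T_1=\{|y|<1,\ |z|<1,\ v=0\}\subset W,\qquad\chi_\varrho(v)=\chi(v/\varrho).
$$
Fix $\eta>0$ with the following property. If $|u_p(y,z)|<2\eta$, then $G=g+Q+\chi_\varrho u$ has $\partial_vG\ne0$ for $v\ne0$, and $(y,G)$ stays in the domain of $\beta_p$.

\smallskip
{\it Step 1: the track.}
For $p\in\Delta'$ the complement in $O$ of all the holes over $p$ is connected. In it, join the top of the pleat to the top of $W$ by an embedded arc whose ends continue vertical segments of $T_0$ and $T_1$. Since $n\ge2$, a generic arc is nowhere tangent to $\ker df_p$. The complements of $\ker df_p$ containing a given vector form an affine space. So the arc can be thickened to an $n$-dimensional ribbon, transversal to $\ker df_p$, which continues $T_0$ and $T_1$.

The ribbon keeps these properties for nearby $p$. We get a finite cover of $\Delta'$ by open sets $P_l\subset\Int\Delta$, and ribbons $R_l$ suitable for all $p\in\overline{P_l}$. Put $T=T_0\cup T_1\cup\bigcup R_l$.

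If $d=0$, then $T$ is open in $M$. If $d>0$, then $m\ge3$, so we can make the arcs disjoint by a small perturbation and then narrow the ribbons. In both cases $T$ is a submanifold. The normal coordinates $v$ of $T_0$ and $T_1$ extend along each ribbon up to the sign of $v_1$. Thus $T$ is a track.

\smallskip
{\it Step 2: chopping the hole.}
Take functions $\lambda_l:P\to[0,1]$ supported in $P_l$, with $\sum\lambda_l=1$ on $\Delta'$. Cut $[-r,r]$ into short intervals $J$. Inside each $J$ choose disjoint, much shorter intervals $[c_i-\delta,c_i+\delta]$, one for each $l$. Thus $i=(J,l)$. Let $\omega_i(z)\ge0$ have integral $1$ and support in $(c_i+\delta/2,\,c_i+\delta)$. Put
$$
\mu_i(p,y)=\lambda_l(p)\int_Jb\,dz,\qquad
B_i=\{|y|\le r,\ |z-c_i|\le\delta\}\subset T_1,
$$
and $H_i=B_i\cap\{z\ge c_i+\delta/2\}$. We call $i$ \emph{active} at $p$ if $p\in\Delta'\cap\supp\lambda_l$.

For small $\delta$ we can change $\partial_zg+b$, on a compact subset of $\Int\Delta\times\{|y|<1,\ |z|<r\}$, to a positive function $a_0$ which has the same integral over each $J$ and equals $1$ near every $\Delta'\times B_i$. The function
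$$
u=\int_{-1}^z\Big(a_0-\sum_i\mu_i\omega_i-\partial_zg\Big)dz
$$
has compact support and vanishes at the ends of each $J$. If the intervals $J$ are short, then $|u|<\eta$ and $\mu_i<\eta$. Deform the pair $(G,a)$ of the hole linearly to the pair
$$
G=g+Q+\chi_\varrho u,\qquad a=\partial_zG+\chi_\varrho\sum_i\mu_i\omega_i .
$$
This is allowed, because the new $a$ equals $a_0>0$ for $v=0$. Now near every point of $T_1$ outside the active $H_i$, the family is holonomic and $f_p|_{T_1}$ is a local diffeomorphism.

\smallskip
{\it Step 3: bringing the pleat to the pieces.}
Choose disjoint boxes $A_i=\{|y-y_i|\le r',\ |z|\le\delta\}\subset T_0$. For each $i=(J,l)$ there is a compactly supported isotopy $\kappa^i_s$ of $T_0\cup R_l\cup T_1$ such that
\begin{itemize}
\item it is the identity near $A_{i'}$ and $B_{i'}$ for $i'\ne i$;
\item $\kappa^i_1$ takes $A_i$ onto $B_i$, and near $A_i$ it is a similarity in $y$ and a translation in $z$;
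\item $\kappa^i_s(Z)\cap H_i=\varnothing$ for all $s$.
\end{itemize}
To construct the inverse isotopy, shrink $B_i$ and carry it along the ribbon, avoiding the other boxes, to a position just above the center of $A_i$. Then lower it and expand it onto $A_i$. The part $H_i$ never touches $Z$. Orientations cause no trouble, since the similarity may include a reflection.

Number the indices $i=1,2,\dots$. For $i=(J,l)$ let $\theta_i:P\to[0,1]$ be supported in $P_l$ and equal to $1$ on $\supp\lambda_l$. Let $\kappa_{p,s}$ consist of successive stages, the $i$-th being
$$
\kappa^1_{\theta_1(p)}\circ\dots\circ\kappa^{i-1}_{\theta_{i-1}(p)}\circ\kappa^i_{s\theta_i(p)},\qquad s\in[0,1].
$$
We check \eqref{eq:track}. The set $\kappa_{p,s}(Z)$ lies in the union of $T_0$, $T_1$ and the ribbons $R_l$ with $p\in P_l$. So we only need it to miss each active $H_{i'}$. Consider stage $i$. If $i'\ge i$, then the first $i-1$ factors fix $B_{i'}$, and $\kappa^i_{s\theta_i}(Z)$ misses $H_{i'}$. If $i'<i$ is active, then $\theta_{i'}(p)=1$, and the composition takes $A_{i'}$ onto $B_{i'}$ in the standard way. So the image of $Z$ meets $B_{i'}$ exactly in the disk $z=c_{i'}$.

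Apply Lemma~\ref{l:finger} with very small $\eps$, and let $i$ be active at $p$. Near the disk $z=c_i$ of $B_i$, the function $G$ is $z+Q(v)$ plus a function of $(p,y)$. Hence there the coordinates $e_{p,1}$ differ from those of $W$ only by the similarity in $y$, the translation in $z$ and the sign of $v_1$. So on $B_i\times\{|v|\le\varrho\}$ the new family has the form \eqref{eq:pair} with
$$
G'=G+\eps^2\sigma\big((z-c_i)/\eps^2\big)\chi(v/\eps),\qquad a'=\partial_zG'+\chi_\varrho\mu_i\omega_i .
$$

\smallskip
{\it The final step.}
Let $\omega_i'(z)\ge0$ have integral $1$ and support strictly between the two folds $z=c_i+\eps^2z_\pm$. There $a'<0$ for $v=0$. On $B_i\times\{|v|\le\varrho\}$ put
$$
G_t=G'+t\chi_\varrho\mu_i\int_{-1}^z(\omega_i-\omega_i')\,dz,\qquad
a_t=a'-t\chi_\varrho\mu_i\omega_i',\qquad t\in[0,1].
$$
This homotopy is supported inside $B_i\times\{|v|\le\varrho\}$ and is stationary unless $i$ is active. By the choice of $\eta$ we have $\partial_vG_t\ne0$ for $v\ne0$. For $v=0$ the function $a_t$ has the same zeros as $a'$. Near the folds $a_t=\partial_zG_t$, and $G_t-G'$ depends only on $(t,p,y)$, so the germs are preserved up to $L$-equivalence. Finally, $a_1=\partial_zG_1$. Doing this for all $i$ removes the hole.
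\end{proof}

\begin{proposition}\label{pr:domain}
Let $\Omega\subset M^\circ$ be open and connected. Let a family be holonomic near $S$, and on $\Omega$ outside a compact subset. Suppose that one of the following holds:
\begin{itemize}
\item $k=0$ and $\Omega$ contains folds of all indices;
\item for every index there is a cusp $x$ of this index with $\Op(x)\cap M^\circ\subset\Omega$.
\end{itemize}
Then a homotopy with compact support in $\Omega$ makes the family holonomic on $\Omega$. The result can be taken to have pleats of all indices.
\end{proposition}

\begin{proof}
Create disjoint pleats of all indices in $\Omega$ by Lemma~\ref{l:fold} or Lemma~\ref{l:cusp}. In the first case, restore holonomicity near $S$ by Proposition~\ref{pr:local}. Here it is applied to $\Omega$, relative to the boxes and the complement of a large relatively compact open set.

By Theorem~\ref{th:gromov}(ii) we may assume that the family is holonomic on $\Omega$ outside finitely many disjoint closed balls, which miss $S$ and the boxes. Split the pleats so that each ball has its own pleats of all indices and one more such set is left over.

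We treat the balls in turn. The complement in $\Omega$ of all balls and boxes is connected. So the tops of the pleats of a ball can be joined to a small neighborhood of that ball by arcs in this complement. For $m>n$ generic arcs miss $S$. For $m=n$ we achieve this by Lemma~\ref{l:wall}. Let $O$ be a thin neighborhood of the ball and the arcs, taken outside the boxes, together with collars of the tops. Apply Proposition~\ref{pr:fill}. The other balls and pleats are not affected.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:open}}\label{s:proofs}

By Proposition~\ref{pr:local} we may start from a family which is holonomic near $P\times S$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For (a), apply Theorem~\ref{th:gromov}(i) to $M\setminus S$, relative to a closed neighborhood of $S$.

In (b) and (c) the family is holonomic outside a compact subset of $M\setminus S$. This subset meets finitely many components of $M^\circ$, each in a compact set. A small ball around a cusp meets $M^\circ$ in a connected set, since cusps have codimension at least $2$. So Proposition~\ref{pr:domain} applies to each of these components.
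\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:open}]
The chambers are unions of open simplices, so they form a locally finite family.

Let $C$ be an unbounded chamber. Choose a closed neighborhood $A$ of $M\setminus C$, with smooth boundary, such that the family is holonomic near $A\cap C$. The barycenters of the open simplices of $C$ span an infinite, connected, locally finite graph in $C$, closed in $M$. Using it, join the relatively compact components of $M\setminus A$ to infinity by a locally finite family of proper rays in $C$. Remove neighborhoods of these rays from $A$, and apply Theorem~\ref{th:gromov}(iii) to $C$.

Let $C$ be a bounded chamber. Let $\Omega$ be the union of $C$ and the sets $\Op(x)\cap M^\circ$, where $x$ runs over chosen folds, respectively cusps, of all indices in $\overline C$. Take these neighborhoods so small that the current family is holonomic on them, and apply Proposition~\ref{pr:domain}.

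We treat the chambers one after another. The supports of the homotopies are locally finite, so they combine to a single homotopy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Genericity in \cite{R} means that the jet extensions are transversal to a Whitney stratification refining the Thom--Boardman decomposition. The singular points other than folds have codimension at least $2$, so $M^\circ$ is connected. By Theorem~\ref{th:main}(c) it remains to find a cusp.

Every singular jet other than a fold lies in the closure of $\Sigma^{1,1}$, and hence of $\Sigma^{1,1,0}$. This is clear for corank $1$. Let a jet have linear part $A$ of corank at least $2$ and quadratic part $q$. Take $0\ne\xi\in\ker A$ and a hyperplane $H$ containing $\mathrm{Im}\,A$ and $q(\xi)$. Perturb $A$ to a map with kernel $\R\xi$ and image $H$. The perturbed jet lies in $\Sigma^{1,1}$.

By the local triviality of Whitney stratifications \cite[Part~I, Ch.~1]{GM}, a map which meets a stratum transversally also meets every stratum accumulating at that point. So $\phi$ has a cusp.
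\end{proof}

The same argument shows that a generic collection with $m=n$ and $S\ne\varnothing$ has a fold. If $M$ is connected, then so is $M^\circ$, and every chamber has a fold in its closure. The pair $(M,S)$ is triangulable by \cite{Go}. Thus Theorem~\ref{th:open} contains \cite[Th.~1]{R}.

\section{Necessity of the hypotheses}\label{s:sharp}

Homology in this section has coefficients in $\Z_2$.

\subsection{Taut solutions}

Let $M$ be closed, let $\phi$ consist of folds and cusps, and fix $j\le d/2$. Let $f_t$ be a path of solutions. For $b=(q,t)$ put $Y_b=f_t^{-1}(q)$.

A \emph{path of classes} over a continuous path $b(\tau)$ is a choice of $c(\tau)\in H_j(Y_{b(\tau)})$ with the following property. For every $\tau_0$ and every neighborhood $U\subset M$ of $Y_{b(\tau_0)}$, we have $c(\tau)=c(\tau_0)$ in $H_j(U)$ for $\tau$ close to $\tau_0$.

\begin{definition}
A class $c\in H_j(Y_b)$ is \emph{vanishing} if a path of classes with constant $t$ joins it to a zero class. It is \emph{regular} if it comes from $H_j(Y_b\setminus S)$. The solution $f_t$ is \emph{$j$-taut} if all its vanishing classes are regular.
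\end{definition}

The set $Y_b\cap S$ is finite. So $c$ is regular if and only if its image in $H_j(Y_b,Y_b\setminus x)$ is zero for every $x\in Y_b\cap S$.

\begin{lemma}\label{l:nottaut}
A solution with a pleat of index $j$ is not $j$-taut.
\end{lemma}

\begin{proof}
For $w$ between the two critical values of $\Pi_1$, the set
$$
\{y=0,\ v_{j+1}=\dots=v_d=0,\ z\le z_+,\ \Pi_1=w\}
$$
is a $j$-sphere in a fiber. It shrinks to a point at the upper critical value, so its class is vanishing. At the lower critical value it passes through the fold $(0,z_+,0)$. For $j=0$ this point is isolated in its fiber. For $j>0$ its link in the fiber is $S^{j-1}\times S^{d-j}$, and our sphere meets the link in $S^{j-1}\times\{\mathrm{pt}\}$. In both cases the class is not regular.
\end{proof}

\begin{proposition}\label{pr:taut}
If one solution in a path $f_t$ is $j$-taut, then all of them are.
\end{proposition}

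\begin{proof}
Fix $b_0$, and take small balls $B_a$, in the coordinates of the normal forms, around the points of $Y_{b_0}\cap S$. The normal forms are weighted homogeneous. So $Y_{b_0}\cap B_a$ is contractible and $Y_{b_0}$ is transversal to $\partial B_a$. For $b$ in a small ball $W$ around $b_0$ the sets $Y_b\cup\bigcup B_a$ are isotopic, by Ehresmann's theorem. This gives a map
$$
s:H_j(Y_b)\to H_j\big(Y_b\cup\textstyle\bigcup B_a\big)\cong H_j(Y_{b_0}),
$$
which is constant along paths of classes over $W$. The balls $B_a$ can be shrunk as $b\to b_0$. Hence $c=s(c)$ in the homology of any given neighborhood of $Y_{b_0}$ once $b$ is close to $b_0$. The kernel of $s$ is spanned by the \emph{local} classes, that is, those coming from the groups $\tilde H_j(Y_b\cap B_a)$. Local classes are vanishing, because the weighted dilations contract them to the centers of the balls.

Note the following lifting property. A regular class extends to all nearby fibers. A path of classes defined over a half-open interval extends to the endpoint by means of $s$. Therefore, if $f_t$ is $j$-taut, a vanishing class extends over any path in $N\times\{t\}$. Since paths of classes over the same path can be added, the vanishing classes of each fiber then form a subgroup.

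Now fix $t_0$. Choose an interval $J$ around $t_0$ and finitely many open sets $U_\alpha\subset U^+_\alpha\subset N$ as follows. The sets $U_\alpha$ cover the images of all $f_t$, $t\in J$. Each $U^+_\alpha$ is connected, and $U^+_\alpha\times J$ lies in the ball $W$ of some point $(q_\alpha,t_0)$. Denote the corresponding map by $s_\alpha$. Finally, for each $b\in U_\alpha\times J$, each $t_1\in J$ and each $a$, some path in $U^+_\alpha\times J$ joins $b$ to a point $b'\in U^+_\alpha\times\{t_1\}$ and keeps $Y\cap B_a$ unchanged. This is possible because $f_t=\beta_{a,t}\circ\phi_i$ on $B_a$, so we can use the paths $t\mapsto(\beta_{a,t}(\mathrm{const}),t)$.

Suppose $f_{t_1}$ is $j$-taut for some $t_1\in J$. It suffices to prove the same for all $t\in J$. Let $V_\alpha$ be the image under $s_\alpha$ of the vanishing classes over a point of $U^+_\alpha\times\{t_1\}$. By the lifting property it does not depend on the point. Call a class $c$ over $U_\alpha\times J$ \emph{good} if $s_\alpha(c)\in V_\alpha$. At time $t_1$ the kernel of $s_\alpha$ consists of vanishing classes, so there good means vanishing.

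We claim that a good class $c$ over $b$ is regular. Fix $a$, take $b'$ as above, and take a vanishing class $c'$ over $b'$ with $s_\alpha(c')=s_\alpha(c)$. The union of $Y_b$ and all balls except $B_a$ is isotopic, relative to $B_a$, to the same union for $b'$. In its homology $c-c'$ dies when $B_a$ is added, so it is a local class of $B_a$. Add this local class to $c'$. We get a vanishing, hence regular, class with the same image as $c$ in the local homology at each point of $Y_b\cap S\cap B_a$. Since $a$ is arbitrary, the claim follows.

Consequently good classes extend over the segments $\{q\}\times J$. So a class is good exactly when it is joined over such a segment to a vanishing class of $f_{t_1}$, and this does not depend on $\alpha$. Therefore goodness is preserved along all paths of classes over $N\times J$. Zero classes are good. Hence all vanishing classes of $f_t$, $t\in J$, are good, and so regular.
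\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

In (1) and (2) we take $M=\T^{n-1}\times X$ and $N=\T^{n-1}\times\R$. Here $\T^{n-1}$ is the torus and $X$ is a closed connected $(d+1)$-manifold.

\begin{proof}[Proof of (1)]
We choose $X$ with $H_\lambda(X)\ne0$ and finitely many Morse germs on $X$ with $\sum(-1)^{\mathrm{ind}}=\chi(X)$, where $\chi(X)$ is the Euler characteristic. For even $d$ take $X=\RP^{d+1}$ and one germ of each Morse index other than $\lambda$ and $d+1-\lambda$. For odd $d$ take one germ of each Morse index $i\le(d+1)/2$, $i\ne\lambda$. To obtain the right Euler characteristic, let $X$ be a connected sum of one or more copies of $\RP^{d+1}$ and, if $d\ge3$, some copies of $S^2\times S^{d-1}$.

Let $\phi$ consist of the products of these germs with $\Id_{\T^{n-1}}$. By Hopf's theorem the differentials of the germs extend to a $1$-form $\alpha$ on $X$ with no other zeros. So $(dy,\alpha)$ is a formal solution covering the map $(y,x)\mapsto(y,0)$.

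Suppose a solution $f=(f',f'')$ is homotopic to this map. Let $y$ be a regular value of $f'|_S$, and put $Y=f'^{-1}(y)$. This is a closed manifold homologous to $\{y\}\times X$. So the projection $Y\to X$ has degree $1$ modulo $2$, and $H_\lambda(Y)\ne0$. But $f''|_Y$ is a Morse function whose critical points are the folds in $Y$, and none of them has Morse index $\lambda$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
Let $X=\RP^{d+1}$, with a Morse function having one critical point of each index. For each $i\le d/2$, $i\ne j$, create a small cancelling pair of critical points of indices $i$ and $i+1$ over a ball in $\T^{n-1}$, the balls being disjoint. We get functions $g_y$ on $X$. The map $f(y,x)=(y,g_y(x))$ has folds of all indices and cusps of all indices except $j$. Let $\phi$ consist of its singular germs.

We show that $f$ is $j$-taut. Let $c$ be a vanishing class of a fiber $Y=\{g_y=w\}$, and put $X_-=\{g_y\le w\}$, $X_+=\{g_y\ge w\}$. The class $c$ is zero in $H_j(M)$, hence in $H_j(X)$. The original Morse function is perfect, and a cancelling pair adds a dying class only in degree $i$ for $X_-$ and in degree $d-i$ for $X_+$. Neither degree equals $j$. So the maps $H_j(X_\pm)\to H_j(X)$ are injective, and $c$ is zero in $H_j(X_\pm)$.

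For $x\in Y$ there is an exact sequence
$$
H_{j+1}(X,X\setminus x)\to H_j(Y,Y\setminus x)\to H_j(X_-,X_-\setminus x)\oplus H_j(X_+,X_+\setminus x).
$$
If $d>0$, then $j<d$ and the first group is zero, so $c$ is regular. If $d=0$, a singular fiber is a single point, so $c=0$ there.

On the other hand, by Proposition~\ref{pr:domain} the formal solution $Df$ is homotopic to $D\tilde f$ for a solution $\tilde f$ with a pleat of index $j$. By Lemma~\ref{l:nottaut} and Proposition~\ref{pr:taut}, $f$ and $\tilde f$ lie in different components of $\Sol$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $N=\mathbb C$, and let $M$ be the torus with angular coordinates $(\theta,t)$. Consider the local branches of the map $\sin t\cdot e^{(1+\sqrt{-1})\theta}$. They differ by powers of the factor $e^{2\pi}$, so they are $L$-equivalent. They fold the circles $t=\pm\pi/2$ and collapse the circles $t=0,\pi$ to the origin. In each of the two components of $M^\circ$ insert a small circle of folds with two cusps.

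The bundle $T^\phi M$ is flat, with holonomy given by positive scalars. So it is trivial, and $\Form\ne\varnothing$. A solution would have the form $\beta\circ\phi_i$ near each point of the circle $t=0$. The invertible matrix $d\beta(0)$ is determined by the branch, and it is locally constant along the circle. But after one turn the branch is multiplied by $e^{2\pi}$, so $d\beta(0)=e^{2\pi}d\beta(0)$. Hence $\Sol=\varnothing$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Y.\,Ando, \emph{Existence theorems of fold-maps}, arXiv:math/0309141.

\bibitem{E70} Y.\,Eliashberg, \emph{On singularities of folding type}, Math. USSR-Izv. 4 (1970), 1119--1134.

\bibitem{E72} Y.\,Eliashberg, \emph{Surgery of singularities of smooth mappings}, Math. USSR-Izv. 6 (1972), 1302--1326.

\bibitem{EM97} Y.\,Eliashberg, N.\,Mishachev, \emph{Wrinkling of smooth mappings and its applications.~I}, Invent. Math. 130 (1997), 345--369.

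\bibitem{EM02} Y.\,Eliashberg, N.\,Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, AMS, 2002.

\bibitem{EM09} Y.\,Eliashberg, N.\,Mishachev, \emph{Wrinkled embeddings}, arXiv:1108.1265.

\bibitem{EM12} Y.\,Eliashberg, N.\,Mishachev, \emph{Topology of spaces of $S$-immersions}, arXiv:1108.1270.

\bibitem{Go} M.\,Goresky, \emph{Triangulation of stratified objects}, Proc. Amer. Math. Soc. 72 (1978), 193--200.

\bibitem{GM} M.\,Goresky, R.\,MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{Gr} M.\,Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{GE} M.\,Gromov, Y.\,Eliashberg, \emph{Removal of singularities of smooth mappings}, Math. USSR-Izv. 5 (1971), 615--639.

\bibitem{H} M.\,Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem{Ph} A.\,Phillips, \emph{Submersions of open manifolds}, Topology 6 (1967), 171--206.

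\bibitem{R2} A.\,Ryabichev, \emph{Eliashberg's $h$-principle and generic maps of surfaces with prescribed singular locus}, arXiv:1810.00205.

\bibitem{R} A.\,Ryabichev, \emph{Maps of manifolds of the same dimension with prescribed Thom--Boardman singularities}, arXiv:1810.10990.

\end{thebibliography}

\end{document}
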